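\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{situation}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\LL}{\mathbf L}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Be}{\mathrm B}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\FK}{FK}
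\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Integral $p$-adic $L$-functions with motivic periods]{Integral $p$-adic $L$-functions with motivic periods for arbitrary ordinary families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Fukaya and Kato \cite[\S4]{FK} predict that a $p$-adic family of critical motives satisfying the Dabrowski--Panchishkin condition has a $p$-adic $L$-function. They prescribe its values exactly, using a complex and a $p$-adic period, and the prescription depends on the chosen Galois lattice. For a Hida family over $\Q(\mu_{Dp^\infty})$, F\"utterer \cite{Fu} obtained such a function from Kitagawa's \cite{Ki}. His theorem assumes that certain modules of modular symbols are free, and that the line fixed by complex conjugation is the ordinary line, which he arranges by a big image condition. It covers the characters whose conductor has prime-to-$p$ part exactly $D$, and it gives the predicted values up to a sign that cannot be interpolated.

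We construct the predicted function for every ordinary family of two-dimensional modular Galois representations over a commutative ring in which the critical points are dense, and we prove that it is integral (Theorem \ref{main}). The prime $p$ may be $2$, the coefficient ring need not be normal or a domain, and the lattice is arbitrary. The residual representation may be reducible, or scalar at $p$. For Hida families this removes both hypotheses of \cite{Fu} and gives the interpolation formula at all characters (Theorem \ref{hida}). We also show that the Euler factors at primes $\ell\mid D$ with $\ell\equiv1\bmod p$ cannot in general be kept without losing integrality. No sign remains: the one in \cite{Fu} is accounted for by the $p$-adic period of the Tate motive (Lemma \ref{tate} and Remark \ref{sign}).

Integral $p$-adic $L$-functions over ordinary Hecke algebras, with periods defined by modular symbols, were constructed by Emerton, Pollack and Weston \cite{EPW} in the residually irreducible, $p$-distinguished case; see also \cite{Va}. Nakamura \cite{Na} and Colmez and Wang \cite{CW} construct integral zeta elements over universal deformation rings. Through a Coleman map these lead to functions of the kind studied here, but they require an absolutely irreducible residual representation which is generic at $p$. For residually reducible Hida families integrality is recorded as an expectation in \cite[Rem.~4.3]{Oc}. For a single elliptic curve the question was studied in \cite{St,GV,Wu}. It is tied there to the conjectures of Manin and Stevens, recently proved by Chi, Liu and Nie \cite{CLN}, and we claim nothing new in that case.

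The main step is Theorem \ref{integral}: if all Galois conjugates of an ordinary cohomology class, possibly of mixed weight, have integral $q$-expansion, then the measure attached to the class is integral. The idea of restricting all conjugates of an \'etale class to a disc around the cusp appears in \cite{CW}, where integral control comes from multiplicity one. We use instead the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. It shows that a denominator of the class comes from a congruence covering, and such coverings do not contribute to the measure. All the required congruences between $L$-values then follow by duality.

\subsection*{Notations and conventions}

The prime $p$ is arbitrary, except in \S\ref{sec:hida}. Fix embeddings $\Qbar\subset\C$ and $\Qbar\subset\Qbar_p\subset\C_p$. Put $\xi=(e^{2\pi i/p^m})_m\in\Z_p(1)$ and $t=\log[\xi]\in B_\dR^+$. Let $W=W(\overline{\mathbb F}_p)$, and let $\LL\subset\C_p$ be the algebraic closure of $W[1/p]$, which is also a subfield of $B_\dR^+$. We write $\kappa$ for the cyclotomic character, $F_\infty$ for complex conjugation, and a superscript $+$ for the invariants of $F_\infty$.

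Dirichlet characters are primitive. They are viewed as Galois characters with value $\chi(\ell)$ on an arithmetic Frobenius at $\ell$. We put $\chi^*=\chi^{-1}$ and $\mathrm G(\chi)=\sum_{a\bmod c}\chi(a)e^{2\pi ia/c}$, where $c$ is the conductor. Euler factors are formed with geometric Frobenius elements, and $L^S$ denotes an $L$-function without its Euler factors at $S$. Motives enter only through their realizations and comparison isomorphisms, and their coefficients are extended along the fixed embeddings when needed.

A \emph{coefficient ring} is a commutative noetherian complete semilocal ring $R$ with finite residue fields of characteristic $p$. If $J$ is its radical and $T$ is a finitely generated $R$-module, put $\tilde T=\varprojlim_n(T/J^nT)\otimes_{\Z_p}W$. Then $\tilde R$ is flat over $R$, and $\tilde T=T\otimes_R\tilde R$.

\section{Modular forms and their realizations}

\subsection{The Tate motive}

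We use the comparison isomorphisms given by the Poincar\'e lemma, both over $\C$ and over $B_\dR$ (for the latter see \cite{Sch,DLLZ}). We take $\Q(1)=H_1(\Gm)$, with coordinate $z$ on $\Gm$. Its Betti basis $b_\Be$ is the counterclockwise unit circle, whose $p$-adic realization is $\xi$. Its de Rham basis $b_\dR$ is dual to $dz/z$.

\begin{lem}\label{tate}
The complex comparison isomorphism sends $b_\Be$ to $2\pi i\,b_\dR$. The $p$-adic one sends $b_\Be$ to $-t\,b_\dR$.
\end{lem}

\begin{proof}
In both theories the class of a closed $1$-form is the torsor of its primitives. The loop $b_\Be$ adds $2\pi i$ to the primitive $\log z$ of $dz/z$, and so multiplies $z^\flat=(z^{1/p^m})_m$ by $\xi$. In the period sheaf $\cO\mathbb B_\dR$ a primitive of $dz/z$ is $\log(z/[z^\flat])$. The same loop adds $-\log[\xi]=-t$ to it.
\end{proof}

The Kummer class of a unit $u$ will mean the pullback along $u$ of the identity element of $H^1(\Gm)\otimes H_1(\Gm)$. Its de Rham realization is $d\log u\otimes b_\dR$.

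\subsection{Modular curves and motives}\label{sec:motives}

Let $N\ge5$ be divisible by $p$. Let $Y_N$ be the curve over $\Q$ classifying elliptic curves $\mathcal E$ with an embedding $\iota\colon\mu_N\hookrightarrow\mathcal E$, and let $X_N$ be its compactification. Then $Y_N(\C)=\Gamma_1(N)\backslash\mathfrak h$, where $\tau$ corresponds to $(\C^\times/q^\Z,\mu_N)$ with $q=e^{2\pi i\tau}$. The Tate curve with this level structure is defined over $\Z((q))$. In particular the cusp $\infty$ is rational, with parameter $q$. For $k\ge2$ put
\[
\mathcal H=\Hom(T_p\mathcal E,\Z_p(1)),\qquad \mathcal F_k=(\Sym^{k-2}\mathcal H)(1),\qquad H_k(N)=H^1_c(Y_{N,\Qbar},\mathcal F_k).
\]
The $\Z_p$-module $H_k(N)$ is free of finite rank, with commuting actions of $G_\Q$ and of the Hecke operators. The operator $U=U_p$ comes from the correspondence $(\mathcal E,\iota)\mapsto\sum_C(\mathcal E/C,\iota)$, where $C$ runs over the subgroups of order $p$ other than $\iota(\mu_p)$. On coefficients it acts by pullback along $\mathcal E\to\mathcal E/C$. Since $p\mid N$, it commutes with pullback to any multiple of the level. The ordinary part $H_k(N)^\ord$ is the largest direct summand on which $U$ is invertible.

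Let $f$ be an ordinary newform of weight $k\ge2$, with unit root $\alpha$ at $p$, and let $\Sigma$ be a finite set of primes different from $p$. Define $g=g(f,\Sigma)$ by
\begin{equation}\label{eq:g}
L(g,s)=(1-\alpha p^{-s})^{-1}L^{\Sigma\cup\{p\}}(f,s).
\end{equation}
This is a linear combination of forms $f(d\tau)$. It is a normalized eigenform for all Hecke operators at a suitable level $N$, and $Ug=\alpha g$. Let $E$ be a finite extension of $\Q_p$ containing its coefficients, and let $H_g\subset H_k(N)\otimes E$ be its eigenspace. Let $M(f)$ be the motive of $f$ \cite{Scholl}, so that $L(M(f),s)=L(f,s)$ \cite{Ca}. We use three standard facts.
\begin{itemize}
\item[(M1)] The representation $M(f)_p$ is absolutely irreducible \cite{Ri}. It has a unique unramified $G_{\Q_p}$-stable line $M(f)_p^0$, on which the geometric Frobenius acts by $\alpha$ \cite{Wi}.
\item[(M2)] The space $H_g$ is the $p$-adic realization of a motive dual to $M(f)$. In its de Rham realization, $\mathrm{Fil}^0$ is spanned by
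\[
\omega_g=g(q)\,\frac{dq}q\Big(\frac{dz}z\Big)^{k-2}\otimes b_\dR^{\,k-1}.
\]
\item[(M3)] If $\eta$ has conductor prime to $p$, then $M(f)(\eta^*)$ is isomorphic to the motive of the ordinary newform $f\otimes\eta$.
\end{itemize}
For (M2), the degeneracy maps reduce us to the level of $f$. There the Atkin--Lehner map identifies our curve with the model classifying torsion points and transposes the Hecke operators, and Poincar\'e duality applies. The isomorphism in (M3) is given by the usual twisting correspondence. See \cite[\S1]{DFG} for these constructions. We write $\langle\ ,\ \rangle$ for the duality in (M2), in every realization.

\subsection{The Hodge--Tate map}

Let $\omega$ be the sheaf of invariant differentials of $\mathcal E$. On the pro-\'etale site of the analytic curve $Y=Y_{N,\C_p}$ there is the map $\mathcal H\to\omega\otimes\widehat\cO$ sending $h\colon\mathcal E[p^\infty]\to\mu_{p^\infty}$ to $h^*(dz/z)$. If $\nu$ is the projection to the \'etale site, there is also an isomorphism $R^1\nu_*\widehat\cO(1)\cong\Omega^1$ sending the Kummer class of a unit $u$ to $d\log u$ \cite[Prop.~3.23, Lem.~3.24]{Sch2}. Together they define
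\begin{equation}\label{eq:HT}
\HT\colon H_k(N)\otimes\C_p\longrightarrow H^1\big(Y,\omega^{k-2}\otimes\widehat\cO(1)\big)\longrightarrow H^0\big(Y,\omega^{k-2}\otimes\Omega^1\big).
\end{equation}

\begin{thm}[Faltings]\label{faltings}
The map \eqref{eq:HT} takes values in the modular forms of weight $k$. It is the projection onto $\mathrm{gr}^0$ in the Hodge--Tate decomposition given by the de Rham comparison isomorphism. In particular it is $G_{\Q_p}$-equivariant, and $\HT(\omega_g)=g$.
\end{thm}

See \cite{Fa}, and \cite{RC} for a treatment on the pro-\'etale site. No sign occurs, because both maps in \eqref{eq:HT} and the Tate twist are normalized by the same class in $H^1(\Gm)$. We identify $\HT(v)$ with its $q$-expansion, and we extend $\HT$ linearly to $E$-coefficients.

\begin{lem}\label{period}
Let $e\in(M(f)_p^0\otimes_{\Z_p}W)^{G_{\Q_p}}\subset D_\dR(M(f)_p)$, and put $c(e)=\langle e,\omega_g\rangle\in E$. Then
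\[
\HT(c(e)\,y)=\langle e,y\rangle\,g\qquad\text{for all }y\in H_g,
\]
where $\langle e,y\rangle\in E\otimes_{\Z_p}W$.
\end{lem}

\begin{proof}
Both sides extend to $G_{\Q_p}$-equivariant $E\otimes\C_p$-linear maps on
\[
H_g\otimes_{\Q_p}\C_p\cong(E\otimes\C_p)\,\omega_g\oplus(E\otimes\C_p)(k-1).
\]
They vanish on the second summand by Tate's theorem, since $k\ne1$. They agree on $\omega_g$ by Theorem \ref{faltings}.
\end{proof}

\section{Modular symbols and their denominators}

\subsection{Measures attached to cohomology classes}

Trivialize the Tate twists by $b_\Be$. A class $v\in H_k(N)$ is then a modular symbol \cite[Prop.~4.2]{AS}. Its value on the path from $r\in\Q$ to $i\infty$ is a linear form $P\mapsto\Phi_v(r,P)$ on the polynomials in $\tau$ of degree at most $k-2$. Here $(a\tau+b)^{k-2}$ corresponds to the $(k-2)$-th power of the cycle $a\tau+b$ on $\C/(\Z\tau+\Z)$. Over $\C$ this gives
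\[
\Phi_{\omega_g}(r,P)=\int_r^{i\infty}g(\tau)P(\tau)\,d\tau .
\]
For $v\in H_k(N)$ we have $\Phi_v(r,1)\in\Z_p$, and $(k-2)!\,\Phi_v(r,P)\in\Z_p$ for all integral $P$. The usual formulas read
\begin{gather*}
\Phi_v(r+1,P)=\Phi_v(r,P(\tau+1)),\qquad \Phi_{F_\infty v}(r,P)=-\Phi_v(-r,P(-\tau)),\\
\Phi_{Uv}(r,P)=\sum_{j=0}^{p-1}\Phi_v\Big(\frac{r-j}p,\,P(p\tau+j)\Big).
\end{gather*}
As in \cite{MTT}, a class $v\in H_k(N)^\ord\otimes\Q_p$ therefore defines a bounded measure on $\Z_p$ by
\[
\mu_v(a+p^m\Z_p)=\Phi_{U^{-m}v}(-a/p^m,1)\qquad(a\in\Z,\ m\ge0).
\]
It does not change under pullback to a higher level. For $\deg P\le k-2$ we have
\begin{equation}\label{eq:moments}
\int_{a+p^m\Z_p}P\,d\mu_v=\Phi_{U^{-m}v}\big(-a/p^m,\,P(p^m\tau+a)\big).
\end{equation}
Indeed, the right side is additive in the ball and differs from $P(a)\mu_v(a+p^m\Z_p)$ by $O(p^m)$.

By (M2), the map $y\mapsto\mu_y$ on $H_g$ is a bounded measure $\mu_g$ with values in $M(f)_p$.

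\begin{lem}\label{birch}
Let $\chi$ have conductor $p^m$, with $m\ge0$, and let $1\le n\le k-1$. Then
\[
s(\chi,n)=\int_{\Z_p^\times}\chi^*(u)u^{n-1}\,d\mu_g(u)
\]
lies in $M(f)_\Be\otimes\Qbar$, and $F_\infty$ acts on it by $\chi(-1)(-1)^n$. Over $\C$,
\[
\langle s(\chi,n),\omega_g\rangle=\frac{(n-1)!\,p^{mn}}{(-2\pi i)^n\alpha^m\mathrm G(\chi)}\cdot\frac{1-\alpha^{-1}\chi^*(p)p^{n-1}}{1-\alpha\chi(p)p^{-n}}\cdot L^{\Sigma\cup\{p\}}(f\otimes\chi,n).
\]
\end{lem}

\begin{proof}
The first two assertions follow from \eqref{eq:moments} and the formula for $F_\infty$. By \eqref{eq:moments}, the integral of $u^{n-1}$ over $a+p^m\Z_p$ pairs with $\omega_g$ to give
\[
\frac{p^{m(n-1)}}{\alpha^m}\int_0^{i\infty}g\Big(\tau-\frac a{p^m}\Big)\tau^{n-1}d\tau
=\frac{p^{m(n-1)}(n-1)!}{\alpha^m(-2\pi i)^n}\sum_{j\ge1}\frac{a_j(g)e^{-2\pi iaj/p^m}}{j^n},
\]
where the series is defined by analytic continuation. If $m>0$, sum against $\chi^*(a)$ and use $\sum_a\chi^*(a)e^{-2\pi iaj/p^m}=\chi(j)p^m/\mathrm G(\chi)$. If $m=0$, note that by \eqref{eq:moments} the integral over $p\Z_p$ is $\alpha^{-1}p^{n-1}$ times the integral over $\Z_p$. In both cases the formula follows from \eqref{eq:g}.
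\end{proof}

\subsection{Kummer theory at the cusp}

For a finite extension $K$ of $\Q_p$ put $B_K=\cO_K[[q]][1/p]$ and $A_K=1+q\cO_K[[q]]$. By Weierstrass preparation, $B_K$ is a principal ideal domain with unit group $K^\times\times A_K$. Let $B$ and $A$ be the unions over all $K\subset\Qbar_p$. Then
\[
H^1(\Spec B[1/q],\mu_{p^b})=(q^\Z\times A)\otimes\Z/p^b .
\]
Let $w\in H^1_c(Y_{N,\Qbar},\mu_{p^b})$. Its image in $H^1(Y_{N,\Qbar},\mu_{p^b})$ extends to $X_N$. Hence its pullback along the Tate curve has no component in $q^\Z$, and is an element
\[
\Ku(w)\in A/A^{p^b}.
\]
Write $\partial a=q\,a'/a$ for $a\in A$. Then $\partial\Ku(w)$ is well defined in $(\cO_{\C_p}/p^b)[[q]]$.

If $p^b\mid N$, restriction along $\iota$ gives a map $\mathcal H\to\Hom(\mu_{p^b},\mu_{p^b})=\Z/p^b$, hence a map $\mathcal F_k\to\mu_{p^b}$ of sheaves over $\Q$. The induced map
\[
\ev_b\colon H_k(N)\longrightarrow H^1_c(Y_{N,\Qbar},\mu_{p^b})
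\]
commutes with $G_\Q$. It also commutes with $U$, since the isogenies defining $U$ respect $\iota$. The modular symbol of $\ev_bv$ is $r\mapsto\Phi_v(r,1)\bmod p^b$.

\begin{prop}\label{qexp}
Let $v\in H_k(N)$ and $p^b\mid N$. Then $\HT(v)\in\cO_{\C_p}[[q]]$, and $\HT(v)\equiv\partial\Ku(\ev_bv)\bmod p^b$.
\end{prop}

\begin{proof}
On the Tate curve, the inclusion $\Z_p(1)\subset T_p\mathcal E$ gives maps $\mathcal H\to\Z_p$ and $\ev_\infty\colon\mathcal F_k\to\Z_p(1)$ which lift the maps above. For each $c\ge1$ choose $a_c\in A$ representing $\Ku(\ev_cv)$, computed at level $Np^c$. These classes are the reductions of $\ev_\infty v$. So $a_c/a_b\in A^{p^b}$ for $c\ge b$, and therefore $\partial a_c\equiv\partial a_b\bmod p^b$. It remains to show that $\partial a_c$ tends to $\HT(v)$ coefficientwise.

Pull back to the affinoid circle $S=\{|q|=|p|\}$ over $\C_p$. There the map $\mathcal H\to\omega\otimes\widehat\cO$ is the map $\mathcal H\to\Z_p$ multiplied by $dz/z$. By \eqref{eq:HT}, the form $\HT(v)\,dq/q$ is thus the image of $\ev_\infty v$ under
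\[
H^1(S,\Z_p(1))\longrightarrow H^1(S,\widehat\cO^+(1))\longrightarrow\Omega^1(S).
\]
The second map has bounded image, by the computation of cohomology on the toric cover of $S$ \cite[Lem.~5.5]{Sch}. The difference between $\ev_\infty v$ and the Kummer class of $a_c$ lies in $p^cH^1(S,\Z_p(1))$. Hence $\HT(v)-\partial a_c$ tends to $0$ in $\cO(S)$.
\end{proof}

In general $\partial a\equiv0\bmod p^b$ does not force $a$ to be a $p^b$-th power. For ordinary classes it does. The proof uses the contraction property familiar from Coleman's norm operator.

\begin{lem}\label{norm}
Let $w\in H^1_c(Y_{N,\Qbar},\mu_{p^b})$ satisfy $U^mw=w$ for some $m\ge1$. If $\partial\Ku(w)=0$, then $\Ku(w)=1$.
\end{lem}

\begin{proof}
Over the Tate curve, the correspondence $U$ is obtained by adjoining $q^{1/p}$, and $\mathcal E/C$ is the Tate curve with parameter $q^{1/p}$. On Kummer classes the trace is the norm. Hence $\Ku(Uw)=\mathcal N\Ku(w)$, where $(\mathcal Na)(q^p)=\prod_{\zeta^p=1}a(\zeta q)$. It suffices to prove the following by induction on $b$: if $a\in A_K$ satisfies
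\[
\mathcal N^ma/a\in A_K^{p^b}\qquad\text{and}\qquad\partial a\equiv0\bmod p^b,
\]
then $a\in A_K^{p^b}$.

The case $b=0$ is trivial, so let $b\ge1$. Let $\varpi$ be a uniformizer of $K$, and put $A^{(j)}=1+\varpi^jq\cO_K[[q]]$. The reduction of $a$ modulo $\varpi$ has derivative zero, so it is a $p$-th power. Thus $a\in A^{(1)}A_K^p$. For every $h\in\cO_K[[q]]$ the sum $\sum_\zeta h(\zeta q)$ is divisible by $p$, which gives $\mathcal NA^{(j)}\subset A^{(j+1)}$ for $j\ge1$. Moreover $A^{(j)}\subset A_K^p$ for large $j$. It follows that $a\equiv\mathcal N^{mj}a\equiv1$ modulo $A_K^p$ for large $j$.

Write $a=a_1^p$. Since $A_K$ is torsion free, $a_1$ satisfies the two conditions with $b-1$ in place of $b$.
\end{proof}

\subsection{Congruence coverings}

\begin{thm}[{Calegari--Dimitrov--Tang \cite[Thm.~1.0.1]{CDT}}]\label{cdt}
Let $h$ be holomorphic on $\mathfrak h$, modular of integral weight for a subgroup of finite index of $\mathrm{SL}_2(\Z)$, and meromorphic at the cusps. If its expansion lies in $\Z[[q]]$, then $h$ is modular for a congruence subgroup.
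\end{thm}

The same holds for expansions in $\Z((q))$, as one sees by multiplying with a power of the discriminant form.

\begin{prop}\label{congruence}
Let $w\in H^1_c(Y_{N,\Qbar},\mu_{p^b})$ satisfy $\Ku(\sigma w)=1$ for all $\sigma\in G_\Q$. Then the homomorphism $\Gamma_1(N)\to\mu_{p^b}$ defined by $w$ is trivial on a congruence subgroup.
\end{prop}

\begin{proof}
The image of $w$ in $H^1(X_{N,\Qbar},\mu_{p^b})$ is the Kummer class of a rational function $u$ whose divisor is divisible by $p^b$. Multiply $u$ by a constant and by the $p^b$-th power of a polynomial in the $j$-invariant. We may then assume that $u$ is regular on $Y_N$ and that its $q$-expansion has leading coefficient $1$. Let $F$ be a finite Galois extension of $\Q$ over which $u$ is defined. Since the Tate curve is defined over $\Z((q))$, the expansion of $u$ lies in $\Z((q))\otimes F$. The expansion of $\sigma u$ is obtained by applying $\sigma$ to the coefficients.

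Let $h\in F((q))$ be the $p^b$-th root of $u$ with leading coefficient $1$. Each conjugate $\sigma h$ is a root of $\sigma u$. It is therefore the expansion of a function that is holomorphic on $\mathfrak h$, invariant under a subgroup of finite index, and meromorphic at the cusps. The stabilizer of $h$ in $\Gamma_1(N)$ is the kernel of the homomorphism defined by $w$.

We show that $h$ has bounded denominators. Let $\lambda$ be a place of $F$ above a prime $\ell$.

Suppose that $\ell\ne p$ (compare \cite[Thm.~5.4.1]{Ch}). The principal ideal domain $\cO_\lambda[[q]][1/\ell]$ has unit group $F_\lambda^\times\times(1+q\cO_\lambda[[q]])$, and the second factor is $p$-divisible. As the divisor of $u$ is divisible by $p^b$, the series $u$ is a constant times a $p^b$-th power in $\cO_\lambda[[q]][1/\ell q]$. So $h$ lies in this ring. For almost all $\lambda$ the series $u$ is $\lambda$-integral, and then so is $h$, by the binomial series.

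Suppose that $\ell=p$. The hypothesis says that $\sigma u$ is a $p^b$-th power in the fraction field of $B$. Since $B[1/q]$ is integrally closed, $\sigma h\in B[1/q]$. This holds for every $\sigma$, so the coefficients of $h$ are bounded at every place above $p$.

Thus $dh\in\cO_F((q))$ for some integer $d\ge1$. For each $a\in\cO_F$, Theorem \ref{cdt} applies to $\Tr_{F/\Q}(adh)\in\Z((q))$. The function $h$ is an $F$-linear combination of finitely many of these traces, so it is invariant under a congruence subgroup.
\end{proof}

\subsection{The integrality theorem}

For a finite sum $v=\sum_kv_k$ of classes of different weights, put $\HT(v)=\sum_k\HT(v_k)\in\C_p[[q]]$ and $\mu_v=\sum_k\mu_{v_k}$.

\begin{thm}\label{integral}
Let $v\in\bigoplus_{k\ge2}H_k(N)^\ord\otimes\Q_p$. If $\HT(\sigma v)\in\cO_{\C_p}[[q]]$ for all $\sigma\in G_\Q$, then the restriction of $\mu_v$ to $\Z_p^\times$ has values in $\Z_p$.
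\end{thm}

\begin{proof}
Choose $b\ge1$ such that every $p^bv_k$ is integral, and raise the level so that $p^b\mid N$. Put $w=\sum_k\ev_b(p^bv_k)$. The operator $U$ is bijective on the finite groups $H_k(N)^\ord/p^b$. So there is an $m_0\ge1$ such that $U^{m_0}$ fixes every $p^bv_k$ modulo $p^b$. It then fixes every $\sigma w$. By Proposition \ref{qexp},
\[
\partial\Ku(\sigma w)\equiv p^b\HT(\sigma v)\equiv0\mod p^b .
\]
By Lemma \ref{norm} and Proposition \ref{congruence}, the homomorphism defined by $w$ is trivial on $\Gamma(N')$ for some multiple $N'$ of $N$.

Let $\phi\colon\mathbb P^1(\Q)\to\Z/p^b$ be the modular symbol of $w$, with $\phi(\infty)=0$. The value of the homomorphism at $\gamma$ is $\phi(r)-\phi(\gamma r)$, for any $r$. Hence $\phi$ is invariant under $\Gamma(N')$. It is also invariant under $r\mapsto r+1$.

Let $p^e$ be the exact power of $p$ dividing $N'$, and let $m\ge e$. Let $a\equiv a'\bmod p^e$ be integers prime to $p$. After changing $a'$ by a multiple of $p^m$ we have $a\equiv a'\bmod N'$. The fractions $-a/p^m$ and $-a'/p^m$ are in lowest terms, so they are then equivalent under $\Gamma(N')$. Consequently, if $m_0\mid m$, the residue class
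\[
p^b\mu_v(a+p^m\Z_p)\bmod p^b=\phi(-a/p^m)
\]
depends only on $a$ modulo $p^e$.

Now let $j\ge e$ and $p\nmid a$. Choose a multiple $m\ge j+b$ of $m_0$, and divide $a+p^j\Z_p$ into $p^{m-j}$ cosets of $p^m\Z_p$. This gives
\[
p^b\mu_v(a+p^j\Z_p)\equiv p^{m-j}\phi(-a/p^m)\equiv0\mod p^b.\qedhere
\]
\end{proof}

\section{Periods and $p$-adic $L$-functions}

\subsection{The interpolation formula}

An \emph{ordinary critical motive} will mean a motive $M=M(f)(\chi^*)(n)$, where $f$ is an ordinary newform of weight $k\ge2$, $\chi$ is a Dirichlet character, and $1\le n\le k-1$. By (M3) we may always write it with $\chi$ of conductor $p^m$, and we do so in this subsection and the next. Its Dabrowski--Panchishkin line $M_p^0$ is the twist of $M(f)_p^0$.

Let $\beta\colon M_p^+\otimes\LL\to M_p^0\otimes\LL$ be a linear map. Choose bases $\gamma$ of $M_\Be^+$ and $\delta$ of $M_\dR/\mathrm{Fil}^0$. The comparison isomorphisms, followed by projection, send $\gamma$ to $\Omega_\infty\delta$ and $\beta(\gamma)$ to $\Omega_\dR\delta$, with $\Omega_\infty\in\C^\times$ and $\Omega_\dR\in B_\dR$. The $p$-adic period and the local factor at $p$ are
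\[
\Omega_p=\frac{t^{-n}\,\Omega_\dR}{\varepsilon(M_p^0)},\qquad
\LF_p(M)=\frac{P_p(M_p,X)}{P_p(M_p^0,X)}\bigg|_{X=1}\cdot P_p\big((M_p^0)^*(1),1\big).
\]
Here $P_p(V,X)=\det(1-\varphi X\mid D_{\mathrm{cris}}(V))$, and the $\varepsilon$-factor is formed with the additive character given by $\xi$. The value prescribed by Fukaya and Kato (see \cite[\S4.1.11, Thm.~4.2.22]{FK} and \cite[\S3.1]{Fu}), without the Euler factors at $\Sigma$, is
\[
\FK^\Sigma(M,\beta)=(n-1)!\,\LF_p(M)\,\frac{\Omega_p}{\Omega_\infty}\,L^\Sigma(M,0).
\]
It is linear in $\beta$, so we need not require $\beta$ to be invertible.

Identify the vector spaces $M_p$ and $M(f)_p$ using $b_\Be^{\,n}$ and a Betti basis of the motive of $\chi^*$. With $g=g(f,\Sigma)$, define
\begin{equation}\label{eq:LM}
\cL_M^\Sigma\colon M_p^0\otimes\LL\longrightarrow M_p^+\otimes\LL,\qquad e\longmapsto\langle e,\omega_g\rangle\,s(\chi,n).
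\end{equation}
The period $\langle e,\omega_g\rangle\in B_\dR$ lies in $\LL$ because $M(f)_p^0$ is unramified. The vector $s(\chi,n)$ lies in $M_p^+$ by Lemma \ref{birch}.

\begin{prop}\label{value}
The endomorphism $\beta\circ\cL_M^\Sigma$ is multiplication by $\FK^\Sigma(M,\beta)$.
\end{prop}

\begin{proof}
Put $e=\beta(\gamma)$. The vector $s(\chi,n)$ is an algebraic multiple of $\gamma$, so the endomorphism is multiplication by
\begin{equation}\label{eq:scalar}
\frac{\langle s(\chi,n),\omega_g\rangle}{\langle\gamma,\omega_g\rangle}\cdot\langle e,\omega_g\rangle .
\end{equation}
The line $M(f)_\dR/\mathrm{Fil}^n$ is dual to the line spanned by $\omega_g$. The motive of $\chi^*$ has the same algebraic number as its complex and its $p$-adic period, and we absorb this number into $\delta$. By Lemma \ref{tate} we may then take
\[
\Omega_\infty=(2\pi i)^n\langle\gamma,\omega_g\rangle,\qquad\Omega_\dR=(-t)^n\langle e,\omega_g\rangle .
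\]
The $\varepsilon$-factor of the character $M_p^0$ is $(\alpha p^{-n})^m\mathrm G(\chi)$; see \cite[\S3.2]{Fu}. Thus
\[
\frac{\Omega_p}{\Omega_\infty}=\frac{p^{mn}}{(-2\pi i)^n\alpha^m\mathrm G(\chi)}\cdot\frac{\langle e,\omega_g\rangle}{\langle\gamma,\omega_g\rangle}.
\]
Also $P_p(M_p^0,1)=1-\alpha\chi(p)p^{-n}$ is nonzero, since $\alpha$ is a unit. Hence
\[
\LF_p(M)\,L^\Sigma(M,0)=\frac{1-\alpha^{-1}\chi^*(p)p^{n-1}}{1-\alpha\chi(p)p^{-n}}\,L^{\Sigma\cup\{p\}}(f\otimes\chi,n).
\]
Lemma \ref{birch} now shows that \eqref{eq:scalar} equals $\FK^\Sigma(M,\beta)$.
\end{proof}

\subsection{$p$-adic $L$-functions for arbitrary families}

\begin{situation}\label{family}
Let $R$ be a coefficient ring, and let $T$ be a finitely generated $R$-module with a continuous $R$-linear action of $G_\Q$. Let $T^0\subset T$ be a submodule on which $G_{\Q_p}$ acts through a continuous character with values in $R^\times$.

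A continuous homomorphism $x\colon R\to\Qbar_p$ is \emph{critical} if $T_x=T\otimes_{R,x}\Qbar_p$ is isomorphic to the $p$-adic realization of an ordinary critical motive $M_x$, and the image of $T^0$ spans $M_{x,p}^0$. We extend $x$ to a $W$-linear map $\tilde R\to\LL$. Conjugates of critical points under $\Gal(\Qbar_p/\Q_p)$ are again critical.

Fix a set $\cX$ of critical points that is closed under conjugation, and a finite set $\Sigma$ of primes different from $p$, such that:
\begin{itemize}
\item[(i)] the map $T\to\prod_{x\in\cX}T_x$ is injective;
\item[(ii)] for each prime $\ell\notin\Sigma\cup\{p\}$ there is a polynomial $P_\ell\in1+XR[X]$ which specializes, at every $x\in\cX$, to the Euler polynomial of $M_x$ at $\ell$.
\end{itemize}
\end{situation}

Condition (i) says that the critical points are dense. Condition (ii) is automatic if $T$ is projective of rank two and $\Sigma$ contains the ramified primes other than $p$.

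\begin{thm}\label{main}
In Situation \ref{family} the following hold.
\begin{itemize}
\item[(a)] There is a unique $\tilde R$-linear map $\cL^\Sigma\colon\tilde T^0\to\tilde T^+$ which specializes to $\cL^\Sigma_{M_x}$ at every $x\in\cX$.
\item[(b)] Suppose that $\End_R(T^0)=R$, for instance that $T^0$ is free of rank one. Then for every $\tilde R$-linear map $\beta\colon\tilde T^+\to\tilde T^0$ there is a unique $\cL_\beta^\Sigma\in\tilde R$ such that
\[
x(\cL_\beta^\Sigma)=\FK^\Sigma(M_x,\beta_x)\qquad\text{for all }x\in\cX .
\]
\end{itemize}
\end{thm}

By (M1) the isomorphisms $T_x\cong M_{x,p}$ are unique up to scalars, so the statement does not depend on them.

\begin{proof}
\emph{Step 1: removing the twist.} By local class field theory, inertia at $p$ acts on $T^0$ through $\theta\circ\kappa$ for a continuous character $\theta\colon\Z_p^\times\to R^\times$. If $M_x=M(f_x)(\chi_x^*)(n_x)$, then $x(\theta(u))=\chi_x^*(u)u^{n_x}$. Until the end of Step 2, let $G_\Q$ act on $T$ by the given action twisted by $(\theta\circ\kappa)^{-1}$. Then $T_x\cong M(f_x)_p$, and $T^0$ is unramified. The geometric Frobenius acts on $T^0$ by an element $\mathbf a\in R^\times$, and $x(\mathbf a)$ is the unit root of $f_x$ by (M1).

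Put $g_x=g(f_x,\Sigma)$, and define $\mathbf a_j\in R$ by the formal identity
\[
\sum_{j\ge1}\mathbf a_jj^{-s}=(1-\mathbf ap^{-s})^{-1}\prod_{\ell\notin\Sigma\cup\{p\}}P_\ell\big(\theta(\ell)\ell^{-s}\big)^{-1}.
\]
By (ii) and \eqref{eq:g} we have $x(\mathbf a_j)=a_j(g_x)$ for all $j$ and all $x\in\cX$.

\emph{Step 2: finitely many points.} Let $I\subset\cX$ be a finite set of pairwise non-conjugate points. For $x\in I$ put $E_x=x(R)[1/p]$ and $V_x=T\otimes_RE_x$. The field $E_x$ is finite over $\Q_p$ and contains the coefficients of $g_x$. The representation $V_x$ and the dual of $H_{g_x}$ become isomorphic over $\Qbar_p$, so they are isomorphic over $E_x$. Fix such isomorphisms.

Let $T_I$ and $T_I^0$ be the images of $T$ and $T^0$ in $\bigoplus_{x\in I}V_x$. By the Chinese remainder theorem $T_I$ is a full $\Z_p$-lattice in this space. It is stable under $R$ and $G_\Q$. Since $T_I^0$ is unramified, the module $D_I=(T_I^0\otimes W)^{G_{\Q_p}}$ satisfies $D_I\otimes W=T_I^0\otimes W$.

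For $e=(e_x)\in D_I$, consider the measure
\[
\nu_e=\big(c(e_x)\,\mu_{g_x}\big)_{x\in I}
\]
on $\Z_p^\times$, with $c(e_x)$ as in Lemma \ref{period}. It has values in $\bigoplus V_x$ and does not depend on the isomorphisms just fixed. We claim that it has values in $T_I$.

Let $\phi\colon T_I\to\Z_p$ be $\Z_p$-linear. Write $\phi=\sum_x\Tr_{E_x/\Q_p}\langle\,\cdot\,,y_x\rangle$ with $y_x\in H_{g_x}$. After pullback to a common level $N$, form the class
\[
v=\sum_{x\in I}\Tr_{E_x/\Q_p}\big(c(e_x)\,y_x\big)\in\bigoplus_kH_k(N)^\ord\otimes\Q_p ,
\]
where the trace is applied to the coefficients. Then $\mu_v=\phi\circ\nu_e$ on $\Z_p^\times$. For $\sigma\in G_\Q$, Lemma \ref{period} shows that the $j$-th coefficient of $\HT(\sigma v)$ is
\[
\sum_{x\in I}\Tr_{E_x/\Q_p}\big(a_j(g_x)\langle e_x,\sigma y_x\rangle\big)=(\phi\otimes1)\big((\sigma^{-1}\mathbf a_j\otimes1)\,e\big).
\]
This lies in $W$, because $e\in T_I\otimes W$ and $T_I$ is stable under $\sigma^{-1}$ and $\mathbf a_j$. By Theorem \ref{integral}, the measure $\phi\circ\nu_e$ has values in $\Z_p$. Since $\phi$ was arbitrary, the claim follows.

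We may therefore define
\[
\cL_I\colon D_I\longrightarrow T_I,\qquad e\longmapsto\int_{\Z_p^\times}\theta(u)u^{-1}\,d\nu_e(u),
\]
and extend it to an $R\otimes W$-linear map $T_I^0\otimes W\to T_I\otimes W$. The objects $H_g$, $\omega_g$ and $\mu_g$ are compatible with embeddings of the coefficient field. By \eqref{eq:LM}, the map $\cL_I$ thus specializes to $\cL^\Sigma_{M_x}$ at every conjugate $x$ of a point of $I$. These specializations determine it, since $T_I\otimes W$ injects into the product of the corresponding spaces $T_x\otimes\LL$.

\emph{Step 3: passing to the limit.} By (i), the kernels of the maps $T\to T_I$ have intersection zero. Since $T$ is compact, every open submodule contains one of them. Hence $\tilde T=\varprojlim_IT_I\otimes W$. In particular $\tilde T$ injects into $\prod_{x\in\cX}T_x\otimes\LL$, which gives uniqueness. The maps $\cL_I$ are compatible, and their limit is an $\tilde R$-linear map $\cL^\Sigma\colon\tilde T^0\to\tilde T$ with the required specializations. Its image is fixed by $F_\infty$ for the original action, because this is true at every $x$. This proves (a).

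In (b), flatness gives $\End_{\tilde R}(\tilde T^0)=\tilde R$. Put $\cL_\beta^\Sigma=\beta\circ\cL^\Sigma$. Its values are given by Proposition \ref{value}. An element of $\tilde R$ that vanishes on $\cX$ kills $\tilde T^0$, so it is zero.
\end{proof}

\subsection{Hida families}\label{sec:hida}

We now take $p$ odd, as in \cite{Fu}. Let $\mathbf F$ be a new Hida family of tame level $N_0$, with normal coefficient ring $\cI$. For an arithmetic point $\varphi\colon\cI\to\Qbar_p$, let $f_\varphi$ be the associated newform and $k_\varphi\ge2$ its weight. Let $\cV$ be the Galois representation of $\mathbf F$ over the fraction field of $\cI$. It interpolates the $M(f_\varphi)_p$ and has an unramified $G_{\Q_p}$-stable line $\cV^0$ \cite{Wi}. Let $\cT\subset\cV$ be any finitely generated Galois-stable $\cI$-submodule spanning $\cV$, and put $\cT^0=\cT\cap\cV^0$. We do not assume that $\cT$ is free.

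Let $D$ be prime to $p$, and write
\[
G=\Gal(\Q(\mu_{Dp^\infty})/\Q)=\Delta\times\Z_p^\times,\qquad\Delta=(\Z/D)^\times .
\]
Enlarge the constants so that $\cI$ contains the values of the characters of $\Delta$. Put $\Lambda=\cI[[G]]$ and $\Lambda_1=\cI[[\Z_p^\times]]$. Put $\mathbb T=\Lambda\otimes_\cI\cT$ and $\mathbb T^0=\Lambda\otimes_\cI\cT^0$, where $\sigma\in G_\Q$ acts on $\Lambda$ as multiplication by $\sigma^{-1}$. Let $\cX$ be the set of all points $x=(\varphi,\chi\kappa^{-n})$, where $\varphi$ is arithmetic, $\chi$ is any character of $G$ of finite order, and $1\le n\le k_\varphi-1$. The motive at $x$ is $M_x=M(f_\varphi)(\chi^*)(n)$.

\begin{thm}\label{hida}
Let $\beta\colon\tilde{\mathbb T}^+\to\tilde{\mathbb T}^0$ be $\tilde\Lambda$-linear.
\begin{itemize}
\item[(a)] There is a unique $\cL_\beta\in\tilde\Lambda[1/p]$ with $x(\cL_\beta)=\FK^\varnothing(M_x,\beta_x)$ for all $x\in\cX$. For each character $\eta$ of $\Delta$, its component $\cL_{\beta,\eta}$ lies in $\tilde\Lambda_1$. In particular $|\Delta|\cdot\cL_\beta\in\tilde\Lambda$.
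\item[(b)] Let $\Sigma$ be the set of primes $\ell\mid D$ with $\ell\equiv1\bmod p$. There is a unique $\cL_\beta^\Sigma\in\tilde\Lambda$ with $x(\cL_\beta^\Sigma)=\FK^\Sigma(M_x,\beta_x)$ for all $x\in\cX$.
\item[(c)] Suppose that $D=\ell$ is a prime with $\ell\nmid N_0$ and $\ell\equiv1\bmod p$. Then $\cL_\beta\in\tilde\Lambda$ if and only if $\ell-1$ divides $\cL_{\beta,1}$ in $\tilde\Lambda_1$.
\end{itemize}
\end{thm}

\begin{proof}
We check the conditions of Situation \ref{family}. The localization of $\cI$ at $\ker\varphi$ is a discrete valuation ring. Over it $\cT$ is free and $\cT^0$ is a direct summand. The specialization of $\cT$ has the same trace as the irreducible representation $M(f_\varphi)_p$, so the two are isomorphic. Thus the points of $\cX$ are critical. Condition (i) holds because $\cT$ is torsion free, the arithmetic points are Zariski dense, and a measure on $G$ is determined by its values at the characters $\chi\kappa^{-1}$. Since $\cI$ is normal, $\End_\cI(\cT^0)=\cI$, and this persists under flat base change.

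For a character $\eta$ of $\Delta$ and a prime $\ell\ne p$, the Euler polynomial $P_{\ell,\eta}$ of $\cV\otimes\eta^*$ lies in $\cI[X]$. It specializes to that of $M(f_\varphi)(\eta^*)$ at every arithmetic point. This is the rigidity of local types (see \cite[\S3.2]{Hs}), and we recall the reason. In the Weil--Deligne representation inertia acts through a finite group, so its invariants commute with specialization. If the monodromy operator is nonzero, the two characters in the semisimplification differ by the norm character. The same then holds at $\varphi$. Local components of cuspidal representations are infinite-dimensional, so by \cite{Ca} the monodromy operator is nonzero at $\varphi$.

For (a), apply Theorem \ref{main} with $R=\Lambda_1$ and $\Sigma=\varnothing$ to each $\eta$-component of $\mathbb T$. Condition (ii) holds with $P_\ell(X)=P_{\ell,\eta}([\ell]X)$. The resulting elements define $\cL_\beta\in\prod_\eta\tilde\Lambda_1\subset|\Delta|^{-1}\tilde\Lambda$.

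For (b), take $R=\Lambda$. If $\ell\notin\Sigma\cup\{p\}$, the inertia group $\Delta_\ell\subset G$ is a direct factor of order prime to $p$. So $\Lambda$ is a product of copies of $\cI[[G/\Delta_\ell]]$, indexed by the characters $\eta$ of $\Delta_\ell$. On the factor indexed by $\eta$ take $P_\ell(X)=P_{\ell,\eta}([\ell]X)$. Then (ii) holds, and Theorem \ref{main} applies.

In (c), the Euler factor of $M_x$ at $\ell$ is trivial unless $\chi$ is trivial on $\Delta$. Comparing values gives
\[
\cL_\beta-\cL_\beta^{\{\ell\}}=\frac{1}{\ell-1}\Big(\sum_{d\in\Delta}[d]\Big)\,Q\,\cL_{\beta,1},\qquad Q=1-P_{\ell,1}([\ell])\in\Lambda_1 .
\]
By (b), $\cL_\beta$ is therefore integral if and only if $\ell-1$ divides $Q\,\cL_{\beta,1}$. Now $Q=a[\ell]-b[\ell]^2$ with $a\in\cI$ and $b\in\cI^\times$, and $\ell$ has infinite order in $\Z_p^\times$. Each local factor of $\tilde\Lambda_1$ is a power series ring in one variable over a local factor of $\tilde\cI$, and $Q$ is nonzero modulo the maximal ideal of the latter. By Weierstrass division, $Q$ is not a zero divisor modulo $\ell-1$.
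\end{proof}

\begin{rem}
The denominators in Theorem \ref{hida}(a) do occur. If $\beta$ is an isomorphism, then $\cL_{\beta,1}$ is independent of $\ell$ up to a unit. It is nonzero, as one sees at a point with $k_\varphi\ge4$ and $n=k_\varphi-1$. By (c), $\cL_\beta$ is not integral once $\ell$ is $p$-adically close enough to $1$.

Under the integrality conditions of \cite{Fu}, the Euler factors omitted in (b) are trivial at all the characters considered there. So (b) contains the integrality statement of that paper.
\end{rem}

\begin{rem}\label{sign}
In \cite{Fu} the $p$-adic period of $\Q(1)$ is taken to be $t$, whereas Lemma \ref{tate} gives $-t$. This multiplies the prescribed value by $(-1)^n$. If $\chi_p$ is the $p$-part of $\chi$, then $(-1)^n\chi_p(-1)$ is the value of the unit $[-1]\in\Lambda_1$. Up to this unit, the change is the factor $\chi_p(-1)$ found in \cite{Fu}. A reader who prefers to attach the period $t$ to the Tate twist must invert the additive character in the $\varepsilon$-factor. This is the remedy suggested by Zaehringer and reported in \cite{Fu}.

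The sign is not removed by renormalizing the comparison isomorphism on $H^1$ by $-1$. On the Tate curve the periods of $dz/z$ are $(2\pi i,\log q)$ over $\C$, and $\pm(-t,\log(q/[q^\flat]))$ over $B_\dR$. Taking the determinant with the derivative under $q\,d/dq$ gives $2\pi i$ and $-t$ as the periods of $H_2$, for either choice of sign.
\end{rem}

\begin{rem}
The ring $W$, which is part of the conjecture in \cite{FK}, enters only through the period of an unramified character. The proof of Theorem \ref{main} shows that $\cL^\Sigma$ maps $\varprojlim D_I\subset\tilde T^0$ into $T^+$ itself. If $\beta$ maps $T^+$ into $\varprojlim D_I$, then $\cL_\beta^\Sigma$ is fixed by the Frobenius of $W$ and lies in $R$.
\end{rem}

\begin{rem}
For rings that are not normal, Theorem \ref{main} expresses congruences. Let $f_1,f_2$ be ordinary newforms of any weights $\ge2$, and let $\Sigma$ be the set of primes other than $p$ dividing their levels. Let $T_i\subset M(f_i)_p$ be stable lattices over a $p$-adic integer ring $\cO$. Suppose we are given a Galois isomorphism $T_1/\mathfrak a\cong T_2/\mathfrak a$ that matches the ordinary lines, for a nonzero ideal $\mathfrak a$. The fibre product of $T_1$ and $T_2$ is then free over $\cO\times_{\cO/\mathfrak a}\cO$, and Theorem \ref{main} applies to its cyclotomic deformation. So the two $p$-adic $L$-functions $\cL^\Sigma$ are integral for these lattices and congruent modulo $\mathfrak a$. Unlike the congruences of \cite{Va,GV,EPW}, this needs no condition on $p$ or on the residual representation.
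\end{rem}

\begin{rem}
The conjecture of Fukaya and Kato also covers non-commutative coefficient rings, and it relates the $p$-adic $L$-function to a Selmer complex. We prove nothing about either of these.
\end{rem}

\begin{thebibliography}{DLLZ}

\bibitem[AS]{AS} A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. 53 (1986).

\bibitem[CDT]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025); arXiv:2109.09040.

\bibitem[Ca]{Ca} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986).

\bibitem[Ch]{Ch} W.~Y.~Chen, \emph{Moduli interpretations for noncongruence modular curves}, Math. Ann. 371 (2018); arXiv:1510.05687.

\bibitem[CLN]{CLN} Z.~Chi, S.~Liu and P.~Nie, \emph{On the Manin constant}, arXiv:2610.25672.

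\bibitem[CW]{CW} P.~Colmez and S.~Wang, \emph{Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato}, arXiv:2104.09200.

\bibitem[DFG]{DFG} F.~Diamond, M.~Flach and L.~Guo, \emph{The Tamagawa number conjecture of adjoint motives of modular forms}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem[DLLZ]{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).

\bibitem[EPW]{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. 163 (2006).

\bibitem[Fa]{Fa} G.~Faltings, \emph{Hodge--Tate structures and modular forms}, Math. Ann. 278 (1987).

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, 219 (2006).

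\bibitem[F\"u]{Fu} M.~F\"utterer, \emph{A $p$-adic $L$-function with canonical motivic periods for Hida families}, arXiv:2005.00896.

\bibitem[GV]{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. 142 (2000).

\bibitem[Hs]{Hs} M.-L.~Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. 143 (2021).

\bibitem[Ki]{Ki} K.~Kitagawa, \emph{On standard $p$-adic $L$-functions of families of elliptic cusp forms}, Contemp. Math. 165 (1994).

\bibitem[MTT]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).

\bibitem[Na]{Na} K.~Nakamura, \emph{Zeta morphisms for rank two universal deformations}, Invent. Math. 234 (2023); arXiv:2006.13647.

\bibitem[Oc]{Oc} T.~Ochiai, \emph{Iwasawa Main Conjecture for $p$-adic families of elliptic modular cuspforms}, arXiv:1802.06427.

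\bibitem[Ri]{Ri} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601 (1977).

\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{$p$-adic Eichler--Shimura maps for the modular curve}, Compos. Math. 159 (2023); arXiv:2102.13099.

\bibitem[Sc]{Scholl} A.~J.~Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).

\bibitem[Sz1]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013); corrigendum, ibid. 4 (2016).

\bibitem[Sz2]{Sch2} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012.

\bibitem[St]{St} G.~Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. 98 (1989).

\bibitem[Va]{Va} V.~Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. 98 (1999).

\bibitem[Wi]{Wi} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).

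\bibitem[Wu]{Wu} C.~Wuthrich, \emph{On the integrality of modular symbols and Kato's Euler system for elliptic curves}, Doc. Math. 19 (2014).

\end{thebibliography}

\end{document}
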